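# Horocycle push-forwards of transverse arcs by one integration by parts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ravotti proved a rate of equidistribution for horocycle push-forwards of transverse arcs in compact quotients of $\mathrm{SL}(2,\mathbb R)$, using the Bufetov–Forni functionals. We show that his theorem follows from the classical bound for ordinary horocycle integrals by one $2\times2$ matrix identity and one integration by parts. We also give a short complete proof of the classical bound, so the argument quotes nothing from dynamics or representation theory. It needs two fewer derivatives than the original, and on unit tangent bundles it avoids the original's logarithmic loss.

## 1. Introduction

### Setting and statement

Let $\Gamma$ be a cocompact lattice in $G=\mathrm{SL}(2,\mathbb R)$, and give $M=\Gamma\backslash G$ its invariant probability measure. Put

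$$
U=\begin{pmatrix}0&1\\0&0\end{pmatrix},\quad
X=\begin{pmatrix}1/2&0\\0&-1/2\end{pmatrix},\quad
V=\begin{pmatrix}0&0\\1&0\end{pmatrix},\quad
h_t=e^{tU}=\begin{pmatrix}1&t\\0&1\end{pmatrix}.
$$

The horocycle flow is $p\mapsto ph_t$. An element $Z\in\mathfrak{sl}_2(\mathbb R)$ acts on functions by $Zf(p)=\frac{d}{ds}f(pe^{sZ})|_{s=0}$. Let $\Delta=-(X^2+U^2/2+V^2/2)$, and let $H^r$ be the Sobolev space with norm $\|f\|_r=\|(1+\Delta)^{r/2}f\|_{L^2}$. Write $H^r_0$ for its subspace of functions with mean zero.

Let $\mu_0$ be the least positive Laplace eigenvalue of $\Gamma\backslash\mathbb H$. Define

$$
\nu_0=\sqrt{\max(0,1-4\mu_0)},\qquad
\mu_*=\begin{cases}\mu_0&\text{if }-I\in\Gamma,\\ \min(\mu_0,\frac14)&\text{if }-I\notin\Gamma,\end{cases}\qquad
\varepsilon=\begin{cases}1&\text{if }\mu_*=\frac14,\\0&\text{otherwise,}\end{cases}
$$

and the increasing function

$$
\omega(T)=T^{(1+\nu_0)/2}\bigl(\log(2+T)\bigr)^{\varepsilon}\qquad(T\ge0).
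$$

**Theorem 1.** *Let $r>7/2$, $\sigma>0$ and $W=vV+xX+uU\in\mathfrak{sl}_2(\mathbb R)$ with $v\ne0$. There is a constant $C=C(\Gamma,r,\sigma,W)$ such that, for all $f\in H^r_0$, $p\in M$, $0\le S\le\sigma$ and $t\ge1$,*

$$
\left|\int_0^S f(pe^{sW}h_t)\,ds\right|\le C\|f\|_r\,t^{-(1-\nu_0)}(1+\log t)^{\varepsilon}.
$$

Ravotti's theorem [R1, Theorem 2] is this estimate for $r>11/2$, with $\varepsilon$ replaced by $\delta_0$. Here $\delta_0=1$ if $\mu_0\ge1/4$, and $\delta_0=0$ otherwise. Since $\varepsilon\le\delta_0$, Theorem 1 contains it. (The logarithmic factor is printed in [R1] as $(\log t)^{\delta_0}$, and the estimate is proved there for $t\ge2$. Near $t=1$ the factor must be read as $(1+\log t)^{\delta_0}$.)

### Previous work

The proof in [R1] splits $f$ according to the type of irreducible representation. For the principal and complementary series it uses the finitely additive measures of Bufetov and Forni [BF]: their scaling law, transverse invariance, Hölder bounds and approximation theorem. These rest on Flaminio and Forni's classification of invariant distributions [FF]. The discrete series needs a second argument, which cuts the arc into $O(t)$ pieces and loses a logarithm.

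A more elementary approach to translates of arcs uses the differential equation method of Ratner [Ra] and Burger [Bu]. Ravotti [R2] used it to reprove the asymptotics of horocycle integrals. Corso and Ravotti [CR] obtained expansions for arbitrary translates of circle arcs, for $r>11/2$, by solving the equation in five spectral cases. Corso [Co] extended this to geodesic translates of general homogeneous arcs. Such expansions, made uniform in the generator and combined with the Cartan decomposition of $h_t$, offer another route to Ravotti's theorem. For circle arcs, [CR] already has no logarithmic loss when $1/4$ is not in the spectrum.

### What is new

Both approaches carry out spectral analysis for curves more general than horocycles. We show that Theorem 1 needs no such analysis. An exact formula, (3) below, expresses the integral over the pushed arc through ordinary horocycle integrals. It has no error term and involves no decomposition of $f$. Theorem 1 then follows from the next bound.

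**Proposition 2.** *Let $\rho>5/2$. There is a constant $C=C(\Gamma,\rho)$ such that, for all $F\in H^\rho_0$, $q\in M$ and $T_1,T_2\in\mathbb R$,*

$$
\left|\int_{T_1}^{T_2}F(qh_\xi)\,d\xi\right|\le C\|F\|_\rho\,\omega(|T_2-T_1|).
$$

Up to the regularity assumed and the treatment of the logarithm, this is the classical estimate of Burger [Bu] and Flaminio–Forni [FF]; see also [R2].

Section 2 is the new proof of Theorem 1. So that no work is left to a citation, Section 3 proves Proposition 2 in full. That section follows the method of [Ra, Bu, R2], shortened to two cases and without any decomposition into irreducible representations.

We use only the following textbook facts about the compact connected three-manifold $M$.

- **(A)** $H^\rho$ embeds continuously in $C^1(M)$ for $\rho>5/2$.
- **(B)** Each of $U,X,V$ is bounded from $H^{\rho+1}$ to $H^\rho$. The translations $f\mapsto f(\,\cdot\,g)$ are bounded on $H^\rho$, uniformly for $g$ in a compact subset of $G$.
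- **(C)** $L^2(M)$ is the orthogonal sum of the eigenspaces of the elliptic operator $\Delta$. They are finite-dimensional and consist of smooth functions, and $\ker\Delta$ consists of the constants.

## 2. Proof of Theorem 1

Write $e^{sW}=\begin{pmatrix}a&b\\c&d\end{pmatrix}$, with entries depending on $s$. Primes denote derivatives in $s$. By cutting the arc into a bounded number of pieces and changing $p$, we may assume that

$$
\sigma\le\tfrac14,\qquad |a-1|+|b|\le\tfrac12\quad\text{on }[0,\sigma].
$$

Fix $t\ge1$ and put

$$
Q=u+xt-vt^2,\qquad A(s)=a+\frac bt\in\left[\tfrac12,\tfrac32\right],\qquad \theta(s)=-t^2\,\frac{ct+d}{at+b}.
$$

**The matrix identity.** We have

$$
e^{sW}h_t=\begin{pmatrix}a&at+b\\c&ct+d\end{pmatrix}
=\underbrace{\begin{pmatrix}0&t\\-1/t&0\end{pmatrix}}_{w}\;
h_{\theta(s)}\;
\underbrace{\begin{pmatrix}1/A&0\\a/t&A\end{pmatrix}}_{B(s)}.
\tag{1}
$$

Indeed, the product on the right has top row $(a,tA)=(a,at+b)$ and lower right entry $-\theta A/t=ct+d$. The remaining entries agree because both determinants are $1$ and $tA\ne0$.

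To differentiate $\theta$, let $\eta(s)=e^{sW}\binom t1=\binom{at+b}{ct+d}$. Since $\det e^{sW}=1$,

$$
\eta_1\eta_2'-\eta_2\eta_1'=\det\left(\tbinom t1,\,W\tbinom t1\right)=vt^2-xt-u=-Q.
$$

As $\theta=-t^2\eta_2/\eta_1$ and $\eta_1=tA$, it follows that

$$
\theta'=Q/A^2,\qquad\text{and so}\qquad |\theta(s)-\theta(0)|\le|Q|\quad\text{on }[0,\sigma].
\tag{2}
$$

**The integration by parts.** We absorb $w$ into the base point and $B(s)$ into the test function:

$$
q=pw,\qquad F_s(z)=A(s)^2f(zB(s)).
$$

By (1) and (2), $Q\,f(pe^{sW}h_t)=\theta'(s)F_s(qh_{\theta(s)})$. The function $f$ is $C^1$ by (A). Differentiate $\int_{\theta(0)}^{\theta(s)}F_s(qh_\xi)\,d\xi$ in $s$, and integrate the result over $[0,S]$. This gives

$$
Q\int_0^Sf(pe^{sW}h_t)\,ds
=\int_{\theta(0)}^{\theta(S)}F_S(qh_\xi)\,d\xi
-\int_0^S\!\!\int_{\theta(0)}^{\theta(s)}(\partial_sF_s)(qh_\xi)\,d\xi\,ds,
\tag{3}
$$

where

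$$
\partial_sF_s(z)=2AA'\,f(zB)+A^2\,(Zf)(zB),\qquad Z=B^{-1}B'\in\mathfrak{sl}_2(\mathbb R).
$$

**The estimate.** Both $A$ and $B$ are smooth functions of $(s,1/t)$ on the compact rectangle $[0,\sigma]\times[0,1]$. Hence $A$, $A'$ and $Z$ are bounded, and $B$ stays in a compact subset of $G$, uniformly in $t$. By (B),

$$
\|F_s\|_{r-1}+\|\partial_sF_s\|_{r-1}\le C\|f\|_r.
$$

Both functions have mean zero, by invariance of the measure. By (2), every horocycle segment in (3) has length at most $|Q|$. Proposition 2 with $\rho=r-1$ therefore gives

$$
|Q|\left|\int_0^Sf(pe^{sW}h_t)\,ds\right|\le C\|f\|_r\,\omega(|Q|).
\tag{4}
$$

Since $v\ne0$, there is $t_0=t_0(W)\ge1$ such that $\frac12|v|t^2\le|Q|\le2|v|t^2$ for $t\ge t_0$. In that range, dividing (4) by $|Q|$ gives the theorem. For $1\le t\le t_0$, the trivial bound $\sigma\|f\|_\infty\le C\|f\|_r$ suffices. ∎

## 3. Proof of Proposition 2

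Put $Y=(U+V)/2$ and $\Theta=(U-V)/2$. Then $[X,Y]=\Theta$, $[\Theta,X]=-Y$ and $[\Theta,Y]=X$. The Casimir operator

$$
\square=-X^2-Y^2+\Theta^2=\Delta+2\Theta^2=-X^2+X-UV
$$

commutes with $X$, $Y$ and $\Theta$.

### Step 1. Modes

A *mode* with eigenvalue $\mu\in\mathbb R$ and weight $n\in\mathbb R$ is a smooth function $\phi$ with mean zero such that

$$
\square\phi=\mu\phi,\qquad\Theta\phi=in\phi.
$$

Since $e^{2\pi\Theta}=-I$, a nonzero mode has $n\in\frac12\mathbb Z$, and $n\in\mathbb Z$ if $-I\in\Gamma$. Diagonalize the skew-symmetric operator $\Theta$ on each eigenspace of $\Delta$. By (C), every $F\in H^\rho_0$ is then a sum of modes $F=\sum_j\phi_j$ that is orthogonal and convergent in $H^\rho$.

The usual lowering operator $E=X-iY$ satisfies $[\Theta,E]=-iE$ and $E^*E=\square-\Theta^2+i\Theta$. Thus $E\phi$ is a mode with eigenvalue $\mu$ and weight $n-1$, and

$$
\|E\phi\|_{L^2}^2=(\mu+n^2-n)\|\phi\|_{L^2}^2.
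\tag{5}
$$

*If $\phi\ne0$, $n\ge0$ and $m=\lfloor n\rfloor$, then one of the following holds:*

$$
\text{(i)}\ \ \mu\ge\mu_*;\qquad\qquad\text{(ii)}\ \ \mu\le0\ \text{ and }\ E^m\phi=0.
$$

To see this, note that $E^m\phi$ has weight $0$ or $1/2$.

- If it is nonzero of weight $0$, it is a nonconstant function on $\Gamma\backslash\mathbb H$, where $\square$ acts as the Laplacian. So $\mu\ge\mu_0\ge\mu_*$.
- If it is nonzero of weight $1/2$, then $-I\notin\Gamma$, and (5) gives $\mu\ge1/4\ge\mu_*$.
- If it is zero, then $E$ kills a nonzero mode of some weight $l\ge1$, and (5) gives $\mu=l-l^2\le0$.

### Step 2. The differential equation

Fix $z\in M$. All constants below are independent of $z$. For a continuous function $\phi$ and $\tau\ge0$, let

$$
J_\phi(\tau)=\int_0^1\phi(zh_se^{-\tau X})\,ds
=e^{-\tau}\int_0^{e^\tau}\phi(ze^{-\tau X}h_\xi)\,d\xi.
$$

For smooth $\phi$, the first and second expressions give, respectively,

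$$
J_\phi'=-J_{X\phi},\qquad |J_{U\phi}(\tau)|\le2e^{-\tau}\|\phi\|_\infty.
\tag{6}
$$

Put $y_\phi=e^{\tau/2}J_\phi$ and $R_\phi=-e^{\tau/2}J_{UV\phi}$, so that $|R_\phi(\tau)|\le2e^{-\tau/2}\|V\phi\|_\infty$. Define

$$
N(\phi)=|y_\phi(0)|+|y_\phi'(0)|+\int_0^\infty|R_\phi(\xi)|\,d\xi.
$$

Now let $\phi$ be a mode. The identity $\square=-X^2+X-UV$ and (6) give $J_\phi''+J_\phi'+\mu J_\phi=-J_{UV\phi}$. Equivalently,

$$
y_\phi''-k^2y_\phi=R_\phi,\qquad k=\sqrt{\tfrac14-\mu}\in[0,\infty)\cup i(0,\infty).
\tag{7}
$$

### Step 3. A uniform bound for modes

We claim that every mode satisfies

$$
|y_\phi(\tau)|\le C\,N(\phi)\,e^{\nu_0\tau/2}(1+\tau)^\varepsilon,
\tag{8}
$$

with $C$ depending only on $\Gamma$. We may assume $\phi\ne0$ and, after complex conjugation, $n\ge0$.

*Case (i): $\mu\ge\mu_*$.* Let $K(\tau)=\sinh(k\tau)/k$, read as $\tau$ if $k=0$. Variation of constants in (7) gives

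$$
y_\phi(\tau)=y_\phi(0)K'(\tau)+y_\phi'(0)K(\tau)+\int_0^\tau K(\tau-\xi)R_\phi(\xi)\,d\xi.
$$

Since $0\le\operatorname{Re}k\le\nu_0/2$, we have $|K'(\tau)|\le e^{\nu_0\tau/2}$. We also have $|K(\tau)|\le Ce^{\nu_0\tau/2}(1+\tau)^\varepsilon$. If $\mu_*\le1/4$, this follows by integrating the bound for $K'$. If $\mu_*>1/4$, then $k$ is imaginary and $|K|\le1/|k|\le(\mu_*-\frac14)^{-1/2}$. This proves (8).

*Case (ii): $\mu\le0$ and $E^m\phi=0$.* We first show that $J_\phi(\tau)\to0$ as $\tau\to\infty$. Since $Y=U-\Theta$, a mode $\psi$ of weight $l\ge1$ satisfies $E\psi=X\psi-l\psi-iU\psi$. By (6),

$$
J_\psi'+lJ_\psi=-J_{E\psi}+O(e^{-\tau}).
$$

Hence $J_{E\psi}\to0$ implies $J_\psi\to0$. Applying this successively to $\psi=E^{m-1}\phi,\dots,E\phi,\phi$ gives $J_\phi\to0$, that is, $y_\phi=o(e^{\tau/2})$.

In this case $k\ge1/2$. The function

$$
\tilde y(\tau)=-\frac1{2k}\int_0^\infty e^{-k|\tau-\xi|}R_\phi(\xi)\,d\xi
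$$

solves (7), and $|\tilde y|\le\int_0^\infty|R_\phi|$. The difference $y_\phi-\tilde y=c_+e^{k\tau}+c_-e^{-k\tau}$ is $o(e^{\tau/2})$, so $c_+=0$. Therefore

$$
|y_\phi(\tau)|\le|\tilde y(\tau)|+|y_\phi(0)-\tilde y(0)|\le2N(\phi),
$$

which proves (8).

### Step 4. Summation

Write $F=\sum_j\phi_j$ as in Step 1. Suppose that a linear functional $\Lambda$ on smooth functions satisfies $|\Lambda\phi|\le L\|\phi\|_\rho$. Choose $\zeta_j\in\mathbb C$ with $|\zeta_j|=1$ and $\zeta_j\Lambda\phi_j=|\Lambda\phi_j|$. By orthogonality, every finite partial sum satisfies

$$
\sum_j|\Lambda\phi_j|=\Lambda\Bigl(\sum_j\zeta_j\phi_j\Bigr)\le L\|F\|_\rho.
$$

By (A) and (6), this applies to $\Lambda\phi=y_\phi(0)$ and $\Lambda\phi=y'_\phi(0)$ with $L=C$. It also applies to $\Lambda\phi=R_\phi(\xi)$ with $L=Ce^{-\xi/2}$. Integrating in $\xi$, we obtain

$$
\sum_jN(\phi_j)\le C\|F\|_\rho.
$$

The series $\sum_j\phi_j$ converges uniformly by (A). So (8) yields

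$$
\left|\int_0^{e^\tau}F(ze^{-\tau X}h_\xi)\,d\xi\right|
\le e^{\tau/2}\sum_j|y_{\phi_j}(\tau)|
\le C\|F\|_\rho\,e^{(1+\nu_0)\tau/2}(1+\tau)^\varepsilon.
$$

Since $z\in M$ and $\tau\ge0$ are arbitrary, this proves the proposition for every horocycle segment of length at least $1$. For a segment of length $T\le1$, use $T\|F\|_\infty\le C\|F\|_\rho\,\omega(T)$. ∎

## 4. Remarks

1. **Relation to Ravotti's argument.** Identity (1) is related to the observation in [R1, Lemma 9] that the pushed arc has bounded length after right multiplication by $e^{(2\log t)X}e^{-tV}$. That matrix is unbounded in $t$, and [R1] handles it through the invariance properties of the Bufetov–Forni measures. In (1) the unbounded constant factor $w$ is on the left, where it only changes the base point.

2. **The integration by parts.** Integrating horocycle integrals by parts against a slowly varying scalar weight is standard; see, for example, [FFT]. In (3) the whole test function varies slowly.

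3. **The other statements of [R1].** Inequality (4) did not use $v\ne0$. For $v=0$ and $x\ne0$ we have $|Q|\asymp t$ for large $t$. So (4) also gives the rate $t^{-(1-\nu_0)/2}(1+\log t)^\varepsilon$ for sheared geodesic arcs; compare [R1, Theorem 1]. We used neither mixing nor unique ergodicity. Hence the deduction of Ratner's mixing estimate in [R1, §4] applies to Theorem 1 without circularity.
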